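# Decodable orientable sequences and arrays of asymptotically optimal size

Claude

*Autonomous unpublished manuscript*

**Abstract.** An orientable sequence of order $n$ allows a reader that sees $n$ consecutive bits to determine its position and direction. Long orientable sequences can be generated efficiently, but recovering the position efficiently has remained open. We solve this decoding problem and its analogue in every dimension. First, we construct an orientable sequence that has the length attained by Dai, Martin, Robshaw and Wild and is decodable in polynomial time. Second, we construct one of length $(1-o(1))2^{n-1}$ that is decodable in $O(n)$ time after polynomial preprocessing. Third, for every $d\ge2$ and every group $G$ of symmetries of an $n\times\cdots\times n$ window, we construct a binary cube with $(1-o(1))2^{n^d}/|G|$ windows, all distinct under $G$. This size is asymptotically optimal, and after polynomial preprocessing a window is decoded in time nearly linear in its size.

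## 1 Introduction

A robot on a cyclic track of black and white squares sees the $n$ squares beneath it, but does not know which way it is facing. It can find its position and direction if no string of length $n$ occurs twice, counting occurrences in both directions. Such a cyclic binary sequence is an *orientable sequence* of order $n$, or an $\mathcal{OS}(n)$. Its length is at most $2^{n-1}$. Dai, Martin, Robshaw and Wild [5] proved that there is one of a certain length $L_n=(1-o(1))2^{n-1}$. Gabrić and Sawada [8] showed how to generate one of this length in $O(1)$-amortized time per bit.

The robot must also be able to use what it reads. *Ranking* takes a window, read in either direction, and returns its position and direction. *Unranking* returns the window at a given position. To *decode* is to do both. A complete lookup table has exponential size, and Gabrić and Sawada [8] pose efficient decoding as an open problem.

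> **Example 1.** The sequence $00010111001011$ is an $\mathcal{OS}(7)$, with positions numbered from $0$. A robot that reads $1001110$ is facing backwards over the window $0111001$ at position $4$.

The subject began with position sensing on a surface [4], where the reader may also be rotated. Let $I_n=\{0,\dots,n-1\}$, and let $G$ be a group of symmetries of the cube $I_n^d$. A *torus* with sides $\ell_1,\dots,\ell_d$ is an array $T:\mathbb Z^d\to\{0,1\}$ with period $\ell_a$ in direction $a$. Its *window* at $z$ is $T|_z(y)=T(z+y)$ for $y\in I_n^d$. The torus is *$G$-orientable of order $n$* if the patterns $g(T|_z)$ are all distinct, for $g\in G$ and $z\in\prod_a\mathbb Z_{\ell_a}$. Ranking recovers $(g,z)$ from such a pattern. The same definitions apply to arrays without wraparound. In either case there are at most $2^{n^d}/|G|$ window positions.

> **Main results.** Fix $c>0$, $d\ge2$ and $G$.
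>
> 1. For $n\ge6$, there is an $\mathcal{OS}(n)$ of length $L_n$ that is decodable in polynomial time (Theorem 5).
> 2. For large $n$, there is an $\mathcal{OS}(n)$ of length at least $(1-n^{-c})2^{n-1}$ that is decodable in $O(n)$ time after polynomial preprocessing (Theorem 8).
> 3. For large $n$, there is a nearly cubical $G$-orientable torus with at least $(1-n^{-c})2^{n^d}/|G|$ cells that is decodable in $\tilde O(n^d)$ time after polynomial preprocessing. Exact cubes without wraparound also attain the counting bound asymptotically, as do planar rectangles that are not extremely thin (Theorem 10 and Corollary 11).

Running times refer to a word RAM, and $\tilde O$ hides powers of $\log n$. Logarithms are binary.

**Outline.** Section 2 gives definitions and two elementary lemmas. Section 3 defines a new cycle-joining tree, and Section 4 decodes its sequence by computing the weights of its subtrees. Section 5 obtains linear decoding time. Section 6, which is independent of Sections 3–5, treats arrays. Section 7 lists open problems.

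### 1.1 Related work

Mitchell [14] determined the maximum length of an $\mathcal{OS}(n)$ for $n\le16$. Asymptotically optimal constructions over larger alphabets appear in [9, 18]. Decoders are known for certain de Bruijn sequences [11, 12, 15, 22] and, recently, for bounded-weight de Bruijn sequences [7]. The counting in Section 4 follows the automaton method of [11, 12]. Bracelets were first ranked in polynomial time by Adamson, Deligkas, Gusev and Potapov [1]. What Section 3 adds is a tree that avoids the symmetric bracelets and still has subtrees described by prefixes.

Lifting a sequence through a difference operator is due to Lempel [13]. Mitchell and Wild [17] applied it to orientable sequences, and Tuliani [22] applied it to decoding. Our lifts develop this idea. They use binary counters whose overlapping blocks remain distinguishable, a property that also underlies perfect necklaces [3].

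When $d=2$ and $G$ is trivial, optimal tori are *perfect maps* [6, 19], and Mitchell and Paterson [16] constructed decodable ones. Arrays that tolerate rotations are used as camera markers [20, 21]; those in [21] were found by computer search for small windows. To our knowledge, even the existence of asymptotically optimal arrays was open when $G$ contains a quarter turn.

## 2 Preliminaries

Strings are binary and ordered lexicographically. Let $\alpha^R$ be the reversal of $\alpha$, let $[\alpha]$ be its set of rotations, and let $\langle\alpha\rangle=[\alpha]\cup[\alpha^R]$. The string $\alpha$ is a *bracelet* if it is the least member of $\langle\alpha\rangle$. It is *symmetric* if $\alpha^R\in[\alpha]$. Let $\mathbf A(n)$ be the set of asymmetric bracelets of length $n$, and put
$$\mathbf S(n)=\bigcup_{\alpha\in\mathbf A(n)}[\alpha],\qquad L_n=|\mathbf S(n)|.$$
The set $\mathbf S(n)$ contains exactly one of $w$ and $w^R$ for every asymmetric $w$. A symmetric string is fixed by one of the $n$ reflections of its cyclic positions, and each reflection fixes at most $2^{n/2+1}$ strings. Hence
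$$L_n\ge 2^{n-1}-n2^{n/2}.\tag{1}$$

For an integer $Z$, let $\operatorname{bit}_j(Z)=\lfloor Z/2^j\rfloor\bmod2$. A counter can be read even while it is being updated.

**Lemma 1.** *Let $\delta_0,\dots,\delta_{s-1}$ be known integers with $|\delta_j|\le2$. Then $Z\bmod 2^s$ can be recovered in $O(s)$ time from the values $\operatorname{bit}_j(Z+\delta_j)$, $0\le j<s$.*

*Proof.* We have $\operatorname{bit}_j(Z+\delta)\equiv\operatorname{bit}_j(Z)+\kappa_j(\delta)\pmod2$, where the carries satisfy $\kappa_0(\delta)=\delta$ and $\kappa_{j+1}(\delta)=\lfloor(\operatorname{bit}_j(Z)+\kappa_j(\delta))/2\rfloor$. Recover the bits in increasing order of $j$, maintaining the carries for the five values of $\delta$. ∎

### 2.1 Cycle joining

Regard a string of length $n$ as an arc from its prefix to its suffix of length $n-1$. A cyclic sequence with distinct windows is then a closed trail, and so is each class $[\alpha]$. Two arc-disjoint closed trails through a common vertex can be *joined* by inserting one into the other there. If two strings differ in one bit, their classes share the vertex obtained by reading the other $n-1$ bits cyclically. A vertex $\nu$ lies only on $[0\nu]$ and $[1\nu]$, and once on each.

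A *cycle-joining tree* on $\mathbf A(n)$ is a rooted spanning tree in which each non-root node differs in one specified bit from a rotation of its parent. Joining along its edges gives a closed trail through $\mathbf S(n)$, which is an $\mathcal{OS}(n)$ of length $L_n$. The *weight* of a node is the total size of the classes in its subtree.

**Lemma 2.** *Suppose the tree has polynomial height, and the parent, specified bit and weight of any node can be computed in polynomial time. Then its sequence is decodable in polynomial time.*

*Proof.* We find the children of $\alpha$ by testing the at most $n$ classes that share a vertex with $[\alpha]$. Let $U_\alpha$ be the trail of the subtree of $\alpha$, cut open at the vertex joining $\alpha$ to its parent. For the root, cut at any fixed vertex. The trail $U_\alpha$ goes once around $[\alpha]$ and inserts $U_\beta$ on reaching the joining vertex of each child $\beta$. Thus the weights of the children give the offset in $U_\alpha$ of each arc of $[\alpha]$ and of each block $U_\beta$.

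To rank $w$, determine which of $w,w^R$ is in $\mathbf S(n)$, find its node, and add the offsets along the path to the root. To unrank, descend from the root using the same offsets. ∎

## 3 A cycle-joining tree with countable subtrees

Identify the string $01^{c_1-1}\cdots01^{c_s-1}$ with the composition $(c_1,\dots,c_s)$ of $n$. This preserves lexicographic order. Changing a non-initial $0$ to $1$ merges two parts, and changing a $1$ to $0$ splits a part.

A *reading* of a composition lists its parts cyclically from some starting part, forwards or backwards. A composition is in $\mathbf A(n)$ exactly when no forward reading is smaller than it and every backward reading is larger. In that case $c_1$ is a smallest part, $s\ge3$ and $c_s\ge2$.

Write $\alpha\in\mathbf A(n)$ as $(\pi,a,b)$, where $\pi=(p_1,\dots,p_t)$. If $\pi$ is a palindrome, comparison with $(\pi^R,b,a)$ gives $a<b$. Call $\alpha$ *special* if $\pi=(g^t)$ is constant. Then $g<a<b$, because $(g^{t+1},b)$ is symmetric. As in [8], our root is $r_n=0^{n-4}1011=(1^{n-5},2,3)$.

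> **Parent rule.** For $\alpha=(\pi,a,b)\ne r_n$, let
> $$\operatorname{par}(\alpha)=\begin{cases}(\pi,a+b)&\text{if }\pi\text{ is not a palindrome (type 1)},\\(p_1,\dots,p_{t-1},p_t+a,b)&\text{if }\pi\text{ is a non-constant palindrome (type 2)},\\(1,g-1,g^{t-1},a,b)&\text{if }\pi=(g^t),\ g\ge2,\\(1^{t+1},a-1,b)&\text{if }\pi=(1^t),\ a\ge3,\\(1^{t+1},2,b-1)&\text{if }\pi=(1^t),\ a=2.\end{cases}$$

The first two cases flip the last and second-last $0$, respectively. The next two flip the first $1$. The final case flips the last $1$ and rotates.

**Theorem 3.** *For $n\ge6$, this rule defines a cycle-joining tree $\mathbb T_n$ on $\mathbf A(n)$ of height less than $3n$. Every node ending in $01$ is a leaf.*

> **Example 2.** The node $001001011=(1,2,1,2,3)$ has type 2. Flipping its last $0$ would give the symmetric string $(1,2,1,5)$. Its path to $r_9$ instead runs through $(1,2,3,3)$, $(1,2,6)$, $(1,1,2,5)$ and $(1,1,1,2,4)$.

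The proof uses the following lemma.

**Lemma 4.** *If $\alpha$ has type 1 or 2, then $\operatorname{par}(\alpha)\in\mathbf A(n)$. If $\alpha$ has type 2, then its parent has type 1.*

*Proof.* The composition $\beta=\operatorname{par}(\alpha)$ arises by merging parts $j$ and $j+1$ into a part $B$. Let $\beta'$ be a reading of $\beta$ with $\beta'\le\beta$. We claim that $\beta'$ agrees with $\beta$ in the first $j-1$ places, and that the merged part occupies none of them. Splitting $B$ again turns $\beta'$ into a reading $\alpha'$ of $\alpha$. This reading agrees with $\beta'$ before the place of $B$ and is smaller at that place. If the claim failed, we would therefore have $\alpha'<\alpha$, which is impossible.

It remains to show that $\beta'$ must be the trivial reading. In type 1 we have $j=t+1$, so $B$ is last. The only nontrivial candidate is $(\pi^R,B)$, and the claim would make $\pi$ a palindrome.

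In type 2 we have $j=t\ge3$ and $p_1=p_t\le a<b$. There are three nontrivial candidates.

- $(p_{t-2},\dots,p_1,b,B,p_{t-1})$. The claim gives $p_2=p_{t-1}=b$. Then the reading of $\alpha$ beginning $(p_t,a)$ is smaller than $\alpha$.
- $(b,p_1,\dots,p_{t-1},B)$. The claim gives $p_1=b$, contrary to $p_1<b$.
- $(p_{t-1},\dots,p_1,b,B)$. The claim makes $(p_1,\dots,p_{t-1})$ a palindrome. Since $\pi$ is also one, $p_i=p_{t-i}=p_{i+1}$ for all $i<t$, so $\pi$ is constant.

Each is a contradiction. The last argument also shows that $\beta$ has type 1. ∎

**Proof of Theorem 3.** In the last three cases of the rule, the parts equal to $1$ in the parent form a single initial block. The part after that block is smaller than the last part. Hence the parent is in $\mathbf A(n)$, and Lemma 4 covers the other cases.

Steps of types 1 and 2 preserve the first part and reduce the number of parts, so they soon reach a special node. If that node has $g\ge2$, the next step makes the first part $1$, and the next special node has $g=1$. From then on $t$ increases until we reach $r_n$. Each of these three phases has fewer than $n$ steps.

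Finally, we show that the last part of every parent is at least $3$. This is immediate except in type 2 with $b=2$. There $a=p_1=1$, and $\pi$ begins and ends with exactly $i$ parts equal to $1$, for some $i\ge1$. Some reading of $\alpha$ then begins with $i+1$ such parts, a contradiction. A node ending in $01$ has last part $2$, so it is a leaf. ∎

## 4 Computing the weight of a node in $\mathbb T_n$

**Theorem 5.** *For $n\ge6$, the $\mathcal{OS}(n)$ of length $L_n$ defined by $\mathbb T_n$ is decodable in polynomial time.*

For a sequence $\sigma$ of positive integers with sum less than $n$, let $\mathbf A_\sigma$ be the set of nodes whose compositions begin with $\sigma$. Put $W(\sigma)=\sum_{\alpha\in\mathbf A_\sigma}|[\alpha]|$. Write $\gamma^-$ for $\gamma$ without its last part. Let $\mathcal F_n$ be the forest obtained by deleting the edges from special nodes to their parents.

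**Lemma 6.** *A node $\gamma$ has at most one child $\omega$ of type 2. Its subtree in $\mathcal F_n$ is $\mathbf A_{\gamma^-}$ if there is no such child, and is the disjoint union of $\mathbf A_{\gamma^-}$ and $\mathbf A_{\omega^-}$ otherwise.*

*Proof.* A child of type 2 has $p_t=p_1$, which determines how the second-last part of $\gamma$ is split. So it is unique.

Put $\sigma=\gamma^-$. Since $\gamma$ is asymmetric, $\sigma$ is not a palindrome. Let $\alpha=(\pi,a,b)\in\mathbf A_\sigma$ with $\alpha\ne\gamma$. Then $\pi$ begins with $\sigma$, so $\alpha$ is not special. If $\alpha$ has type 2, then $\pi$ is strictly longer than $\sigma$. For either type, $\operatorname{par}(\alpha)$ lies in $\mathbf A_\sigma$ and has fewer parts. By induction, all of $\mathbf A_{\gamma^-}$ lies in the subtree of $\gamma$. The same statement applies to $\omega$.

Conversely, let $\beta\in\mathbf A_\sigma$. A child of type 1 begins with $\beta^-$ and so lies in $\mathbf A_\sigma$. A child of type 2 begins with all but the last two parts of $\beta$, so it lies in $\mathbf A_\sigma$ unless $\beta=\gamma$. Thus $\omega$ is the only child that leaves $\mathbf A_\sigma$. By Lemma 4, $\omega$ has no child of type 2, so its own subtree is exactly $\mathbf A_{\omega^-}$. The two sets are disjoint because $\omega^-$ and $\gamma^-$ differ in place $t$. ∎

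**Lemma 7.** *The value $W(\sigma)$ can be computed in polynomial time.*

*Proof.* For a string $\gamma=\gamma_1\cdots\gamma_n$, let $N(\gamma)$ count the asymmetric strings $w$ of length $n$ with $\min\langle w\rangle\ge\gamma$. The set $\mathbf A_\sigma$ consists of the asymmetric bracelets with a certain binary prefix $p0$. Therefore
$$2W(\sigma)=N(p00\cdots0)-N(p10\cdots0),$$
and it suffices to compute $N(\gamma)$.

Let $\Phi$ consist of the strings $\gamma_1\cdots\gamma_{i-1}0$ with $\gamma_i=1$, together with their reversals. Call a nonempty string $v$ *admissible* if $vvv\cdots$ has no substring in $\Phi$. A string $w$ of length $n$ is admissible exactly when $\min\langle w\rangle\ge\gamma$.

We use the Aho–Corasick automaton [2]. Its $O(n^2)$ states are the empty string and the proper prefixes of members of $\Phi$. From state $p$ on letter $c$, there is no transition if $pc$ has a suffix in $\Phi$. Otherwise we move to the longest suffix of $pc$ that is a state. The state depends only on the last $n$ letters read. Hence $v$ labels exactly one closed walk if it is admissible, and none otherwise. If $B_0,B_1$ are the transition matrices, there are $\operatorname{tr}(B_0+B_1)^n$ admissible strings of length $n$.

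It remains to subtract the symmetric ones. Put
$$X_0=I,\qquad X_1=B_0+B_1,\qquad X_{j+2}=B_0X_jB_0+B_1X_jB_1.$$
Then $X_j$ is the sum of the matrix products spelled by the palindromes of length $j$. So $\sum_{j=0}^{e-1}\operatorname{tr}(X_jX_{e-j})$ counts the pairs consisting of an admissible string of length $e$ and a reflection of $\mathbb Z_e$ that fixes it. A symmetric string with primitive root of length $p$ is fixed by $e/p$ reflections. If $y(p)$ counts the primitive symmetric admissible strings of length $p$, it follows that
$$\sum_{j=0}^{e-1}\operatorname{tr}(X_jX_{e-j})=\sum_{p\mid e}\frac ep\,y(p).$$
These equations determine $y(p)$ successively for all $p\mid n$. Finally, $N(\gamma)=\operatorname{tr}(B_0+B_1)^n-\sum_{p\mid n}y(p)$. All integers involved have $O(n)$ bits. ∎

**Proof of Theorem 5.** Lemmas 6 and 7 give the weight of any subtree of $\mathcal F_n$. The subtree of $\gamma$ in $\mathbb T_n$ is the disjoint union of the $\mathcal F_n$-subtrees of $\gamma$ and of its proper special descendants. There are fewer than $n^3$ special nodes, and we test each by following its path to the root. So weights in $\mathbb T_n$ are computable in polynomial time, and Lemma 2 applies. ∎

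## 5 Decoding in $O(n)$ time

**Theorem 8.** *Fix $c>0$. For all sufficiently large $n$, there is an $\mathcal{OS}(n)$ of length at least $(1-n^{-c})2^{n-1}$ that is decodable in $O(n)$ time after polynomial preprocessing.*

We lift an orientable sequence of order $m=O(\log n)$ in a single step. For this we need one in which some bits may be changed freely. A *template* is a cyclic sequence with some unspecified bits, called *slots*, that has two properties:

- for every filling of the slots, all windows of length $m$ lie in $\mathbf S(m)$;
- a window determines its position, even when the filling is unknown.

**Lemma 9.** *Let $u=\lceil\log n\rceil$, let $2u+13\le m<n$ with $\gcd(m,n)=1$, and put $r=n-m$. In $2^{O(m)}$ time we can construct a template whose length $\ell\ge2^{m-1}-2m2^{m/2}$ is a multiple of $r$, with one slot in each residue class modulo $r$.*

*Proof.* Put $h=\lfloor(m-9)/2\rfloor\ge u+2$. For $v\in\{0,1\}^h$, let
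$$y(v)=0^{m-h-6}\,100\,v\,101.$$
The initial run of zeros is the unique longest one. It is followed by $100$ forwards and by $101$ backwards. Hence $y(v)$ is a primitive asymmetric bracelet, and it is a leaf of $\mathbb T_m$ by Theorem 3.

Let $H$ be the cyclic concatenation of the blocks $y(\operatorname{bin}(i)\,{*}\,0^{h-u-1})$ for $0\le i<2^u$. Here $\operatorname{bin}(i)$ is the $u$-bit expansion of $i$ and $*$ is a slot. For any filling, a window starting in block $i$ is a rotation of some $y(v)$ with $v$ ending in $0$. The long run of zeros reveals the offset of the window in the block. We then know which counter bits come from $i$ and which from $i+1$, so Lemma 1 gives $i$.

With all slots equal to $0$, the sequence $H$ thus has $m2^u$ distinct windows. They are exactly the rotations of the strings $y(w0^{h-u})$ with $w\in\{0,1\}^u$. In particular, $H$ passes through the vertex $\nu$ joining $y(0^h)$ to its parent.

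Delete from $\mathbb T_m$ all the leaves $y(v)$, except for $e$ of those with $v$ ending in $1$. Join $H$ at $\nu$ to the trail of the remaining tree. The result has length
$$\ell=L_m-m2^h+m2^u+me.$$
As $\gcd(m,r)=1$, some $e<r\le2^{h-1}$ makes $r$ divide $\ell$. The lower bound on $\ell$ follows from (1).

In the joined sequence, $H$ occupies a segment of $m2^u+m-1$ bits. Excluding its first and last $m-1$ bits leaves at least $2^u-1\ge r$ slots, spaced $m$ apart. Keep $r$ consecutive ones and fix all others at $0$. These slots represent all residues modulo $r$, and they affect only windows of $H$. For every filling, such windows determine their positions and lie in classes unused by the rest of the sequence. ∎

**Proof of Theorem 8.** Put $\lambda=(2c+3)\log n$. For large $n$, the product of the primes in $(\lambda,2\lambda]$ exceeds $n$, so one of them does not divide $n$. Take it as $m$ in Lemma 9. Let $i_j\in I_\ell$ be the slot congruent to $j$ modulo $r$.

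Sums of bits below are modulo $2$. Fill the slots so that the bits in each residue class modulo $r$ sum to $0$ over one period, and call the resulting sequence $O$. Define $V_0$ by $V_0(0)=\dots=V_0(r-1)=0$ and $V_0(z+r)=V_0(z)+O(z)$. Then $V_0$ has period $\ell$. Our sequence is $V=V_0+C$, where
$$C(z)=\operatorname{bit}_j\!\left(\left\lceil\frac{z-i_j}{\ell}\right\rceil\right),\qquad j=z\bmod r.$$
It has period $\ell2^r\ge(1-4m2^{-m/2})2^{n-1}\ge(1-n^{-c})2^{n-1}$.

We have $C(z+r)=C(z)$ unless $z\equiv i_j\pmod\ell$. Hence $V(z)+V(z+r)$ agrees with $O(z)$ outside the slots. Precompute $V_0$ and a table giving the position and direction of every possible template window or its reversal.

Suppose that $w_0\cdots w_{n-1}$ is the window of $V$ at $z=Z\ell+\rho$, where $0\le\rho<\ell$, read in either direction. The string $(w_i+w_{i+r})_{0\le i<m}$ is the template window at $\rho$, read in the same direction. The table therefore gives $\rho$ and the direction. After restoring the forward direction, subtract $V_0$ from the first $r$ bits. What remains is $\operatorname{bit}_j(Z+\delta_j)$ for each $j<r$, with known $\delta_j\in\{0,1,2\}$. Lemma 1 gives $Z\bmod2^r$.

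This recovers the position and direction, so $V$ is orientable. All steps take $O(n)$ time, including the computation of $Z\ell+\rho$, since $\ell$ has $O(\log n)$ bits. To unrank, divide $z$ by $\ell$ and evaluate $V_0+C$ on the window, using the expansions of $Z$, $Z+1$ and $Z+2$. ∎

## 6 Orientable arrays

Fix $d\ge2$ and $G$, and let $D$ be the least power of two with $D\ge8d$.

**Theorem 10.** *Let $n$ be sufficiently large, and let $M$ be a multiple of $D$ with $M^d\ge2dD^d\log n$. Let $e_1,\dots,e_d\ge2Mn^{d-1}$ be integers with sum $n^d$. There is a $G$-orientable torus of order $n$ with sides $\ell_a=M2^{e_a}$ for $2\le a\le d$ and with at least*
$$\bigl(1-2^{-M^d/9}\bigr)\,2^{n^d}/|G|$$
*cells. It is decodable in $\tilde O(n^d)$ time after $2^{O(M^d)}$ preprocessing time.*

**Corollary 11.** *Fix $c,\varepsilon>0$. For large $n$, the following $G$-orientable arrays of order $n$ exist and are decodable in $\tilde O(n^d)$ time after polynomial preprocessing:*

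1. *a torus with at least $(1-n^{-c})2^{n^d}/|G|$ cells, whose sides differ by a factor of at most $2^d$;*
2. *an array without wraparound whose window positions form an $a\times b\times\cdots\times b$ box, whenever $a,b\ge2^{n^{d-1}\log n}$ and $ab^{d-1}\le(1-\varepsilon)2^{n^d}/|G|$.*

We first use cycle joining to build a torus that has small windows and is long in only one direction. We then enlarge its windows, filling the new degrees of freedom with one counter for each direction.

### 6.1 Arrays from walks

Let $Q\in\mathbb F_2[x]$ have degree $n$ and be *palindromic*, meaning that $Q(x)=x^nQ(1/x)$. Put
$$R_Q=\mathbb F_2[x_1,\dots,x_d]/(Q(x_1),\dots,Q(x_d)).$$
Each $x_a$ is invertible. Let $R_Q^{(a)}$ be the subring generated by the variables other than $x_a$.

Let $x$ act on two-sided sequences by $(x\eta)(z)=\eta(z-1)$, and let $x_a$ act likewise on arrays in direction $a$. Define $\eta$ by
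$$Q(x)\eta=0,\qquad\eta(0)=\dots=\eta(n-2)=0,\qquad\eta(n-1)=1.$$
Put $E(z)=\prod_a\eta(z_a)$. For $f\in R_Q$ the array $fE$ is well defined. Let $\phi(f)=(fE)|_0$, so that $(fE)|_z=\phi(x^{-z}f)$.

**Lemma 12.** *The map $\phi$ is a linear bijection from $R_Q$ to the set of windows, computable in both directions in $\tilde O(n^d)$ time. Under this bijection, permuting the axes permutes the variables, and reflecting axis $a$ replaces the exponent $i_a$ of each monomial by $1-i_a$.*

*Proof.* Since $\phi$ is a tensor product, consider one variable. If $f=x^{-(n-1)}\hat f$ with $\deg\hat f<n$, then $\phi(f)$ lists the first $n$ coefficients of the power series $\hat f/Q$. This map is invertible. Polynomial multiplication and division in degree $O(n)$ take $\tilde O(n)$ time [10], and we apply them along the $n^{d-1}$ lines in each direction.

The recurrence gives $\eta(-1)=1$. As $Q$ is palindromic, $\eta(n-2-z)$ satisfies the same recurrence and initial conditions as $\eta(z)$, so the two are equal. Therefore
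$$(x^i\eta)(n-1-y)=\eta(y+i-1)=(x^{1-i}\eta)(y).$$
The assertion about permutations is immediate. ∎

We let $G$ act on $R_Q$ in this way. The rule on exponents does not depend on $Q$. Thus, if $Q'$ is a palindromic divisor of $Q$, the reduction map $R_Q\to R_{Q'}$ commutes with $G$.

A *system* for $Q$ with periods $\ell_1,\dots,\ell_d$ consists of maps $w_a:\mathbb Z\to R_Q$ of period $\ell_a$ such that $Q$ divides $x^{\ell_a}+1$ and
$$w_a(i)-w_a(i-1)\in x_a^iR_Q^{(a)}\quad\text{for all }i.\tag{2}$$
Its *states* and its *torus* are
$$s(z)=x^{-z}\sum_aw_a(z_a),\qquad T(z)=\sum_a\bigl(w_a(z_a)E\bigr)(z).$$

By (2), the array $(w_a(i)-w_a(i-1))E$ vanishes wherever $i\le y_a\le i+n-2$. If $y\in z+I_n^d$, this holds at $y$ for every $i$ with $z_a<i\le y_a$. We may therefore replace $w_a(y_a)$ by $w_a(z_a)$ in the formula for $T(y)$, which gives
$$T|_z=\phi(s(z)).$$

Call the system *good* if $(g,z)\mapsto g(s(z))$ is injective on $G\times\prod_a\mathbb Z_{\ell_a}$. Its torus is then $G$-orientable of order $n$. Its *density* is $|G|\,\ell_1\cdots\ell_d/2^{n^d}$.

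### 6.2 A thin torus

Let $M=D\mu$. Over $\mathbb F_2$ we have $1+x^M=(1+x^\mu)^D$. Put $Q_0=(1+x^\mu)^{D-1}$, of degree $m=M-\mu$.

**Lemma 13.** *For sufficiently large $M$, there is a good system for $Q_0$ of density at least $1-2^{-M^d/9}$, with $M\mid\ell_1$ and $\ell_2=\dots=\ell_d=M$. It can be constructed in $2^{O(M^d)}$ time.*

*Proof.* Write $R=R_{Q_0}$. The pairs $(g,z)\in G\times\mathbb Z_M^d$ form a group $\Gamma$ of affine permutations of $\mathbb Z_M^d$, acting on $R$ by $f\mapsto g(x^{-z}f)$. Call an element of $R$ *free* if its stabilizer in $\Gamma$ is trivial.

A nonidentity $\gamma\in\Gamma$ fixes at most half of $\mathbb Z_M^d$, since its fixed set is empty or a coset of a proper subgroup. So it has at most $3M^d/4$ cycles. It permutes the monomial basis of $R_{1+x^M}$, and hence $\gamma-1$ has rank at least $M^d/4$ on that space. Passing to the quotient $R$ lowers the rank by at most
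$$M^d-m^d\le d\mu M^{d-1}\le M^d/8.$$
Thus the proportion of non-free elements of $R$ is at most $|\Gamma|2^{-M^d/8}$.

Make two elements of $R$ adjacent if they differ by a monomial. This graph is $\Gamma$-invariant. Choose two independent uniform elements, and pass from one to the other by changing their coordinates in the monomial basis one at a time. Each of the $m^d+1$ elements visited is uniform. So all of them are free, except with probability at most
$$(m^d+1)|\Gamma|2^{-M^d/8}\le2^{-M^d/9}.$$
The free elements therefore have a connected component $C$ containing a proportion at least $1-2^{-M^d/9}$ of $R$. As it contains more than half of $R$, it is $\Gamma$-invariant.

Let $X$ be a maximal connected subset of $C$ with no two elements in one orbit. Then $\Gamma X=C$. Otherwise some $f\in C\setminus\Gamma X$ would be adjacent to an element of $\gamma X$ for some $\gamma$, and we could add $\gamma^{-1}f$ to $X$.

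For each $(i,f)\in\mathbb Z_M\times X$, form an arc
$$\bigl(i,\ f+x_1^iR^{(1)}\bigr)\longrightarrow\bigl(i+1,\ f+x_1^{i+1}R^{(1)}\bigr).$$
The arcs with a fixed $f$ form a cycle. The cycles of $f$ and $f+x^{\mathbf i}$ share a vertex with first coordinate $i_1$. The digraph is therefore balanced and connected, and has an Euler tour of length $\ell_1=M|X|$. Number the tour so that its $i$th arc is $(i\bmod M,w_1(i))$. Then (2) holds for $w_1$. Put $w_2=\dots=w_d=0$.

Now $g(s(z))$ is the image of $w_1(z_1)\in X$ under $(g,z\bmod M)\in\Gamma$. Its orbit determines $w_1(z_1)$, and freeness then determines $g$ and $z\bmod M$. These data identify the arc of the tour, and hence $z_1\bmod\ell_1$. So the system is good. Its density is $|\Gamma||X|/|R|=|C|/|R|$. The whole construction takes time polynomial in $|R|$. ∎

### 6.3 Enlarging the window

Let $Q'\mid Q$ be palindromic polynomials of degrees $m<n$, and put $J=I_n^d\setminus I_m^d$. Let $J_a^0$ consist of the $\mathbf j\in J$ for which $a$ is the first index with $j_a<m$. Put $k_a=|J_a^0|\le mn^{d-1}$. The remaining elements of $J$ form the cube $J^*=\{m,\dots,n-1\}^d$.

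**Lemma 14.** *Suppose that a good system for $Q'$ has periods $\ell_a$, and that $Q$ divides $x^{\ell_a}+1$ for every $a$. Let $s_a>k_a$ be integers with sum $n^d-m^d$. Then there is a good system for $Q$ with periods $\ell_a2^{s_a}$ and the same density. Given the original system, its torus is decodable in $\tilde O(n^d)$ time after $2^{O(m^d)}n^{O(1)}$ preprocessing time.*

*Proof.* **Dividing the indices.** For $a=1,\dots,d$ in turn, sort the unassigned elements of $J^*$ by increasing value of $j_a-(j_{a+1}+\dots+j_d)$. Assign the first $s_a-k_a$ of them to a set $J_a^*$. Lowering $j_a$ moves an element earlier in this order, while lowering a later coordinate moves it later. By induction, the unassigned set before round $a$ is closed within $J^*$ under lowering coordinates $a,\dots,d$, and $J_a^*$ is closed within $J^*$ under lowering coordinate $a$.

Put $J_a=J_a^0\cup J_a^*$. These sets partition $J$, and $|J_a|=s_a$. Since $d\ge2$, both $J_a^0$ and $J_a$ are closed under lowering coordinate $a$ all the way to $0$.

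**A basis of the kernel.** Let $K$ be the kernel of $R_Q\to R_{Q'}$. Put $\tau_j=x^j$ for $j<m$, and $\tau_j=x^{j-m}Q'(x)$ for $m\le j<n$. The products $\tau_{\mathbf j}=\prod_a\tau_{j_a}(x_a)$ with $\mathbf j\in J$ form a basis of $K$. For $\mathbf j\in J_a$, define
$$b_{\mathbf j}=x_a^{j_a}\prod_{c\ne a}\tau_{j_c}(x_c)\ \in\ x_a^{j_a}R_Q^{(a)}.$$
Because $\deg\tau_j=j$, the closure property shows that the $b_{\mathbf j}$ and the $\tau_{\mathbf j}$ have the same span over each $J_a$ and over each $J_a^0$. In particular, the $b_{\mathbf j}$ form a basis of $K$.

**Lifting the old walks.** Write $w_a(i)-w_a(i-1)=x_a^if_{a,i}$, where $f_{a,i}$ is the unique such polynomial that omits $x_a$ and has degree less than $m$ in each other variable. It is periodic in $i$ with period $\ell_a$. Choose a preimage $\tilde w_a(0)\in R_Q$ of $w_a(0)$, and define $\tilde w_a$ by the same increments in $R_Q$. Since $x_a^{\ell_a}=1$ in $R_Q$,
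$$\tilde w_a(i+\ell_a)=\tilde w_a(i)+h_a,\qquad h_a=\sum_{i=1}^{\ell_a}x_a^if_{a,i}\in K.$$
Thus $\tilde w_a$ has period $2\ell_a$. The element $h_a$ has degree less than $m$ in every variable other than $x_a$, so it involves no $\tau_{\mathbf j}$ with $\mathbf j\in J^*$. By the equality of spans over the sets $J_c^0$,
$$\text{the coefficient of }b_{\mathbf j}\text{ in }h_a\text{ is }0\text{ for every }\mathbf j\in J^*.\tag{3}$$

**Adding counters.** Number the elements of each $J_a$ by $\nu(\mathbf j)\in\{0,\dots,s_a-1\}$, giving number $0$ to an element of $J_a^*$. Put
$$c_a(i)=\sum_{\mathbf j\in J_a}\operatorname{bit}_{\nu(\mathbf j)}\!\left(\left\lfloor\frac{i-j_a}{\ell_a}\right\rfloor\right)b_{\mathbf j}.$$
The coefficient of $b_{\mathbf j}$ changes from $i-1$ to $i$ only when $i\equiv j_a\pmod{\ell_a}$. In that case $b_{\mathbf j}\in x_a^iR_Q^{(a)}$. Hence the maps $\tilde w_a+c_a$ satisfy (2) and form a system with periods $\ell_a2^{s_a}$. It reduces to the old system modulo $K$, and it has the same density.

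**Decoding.** Let $f=g(s(z))$ in the new system, and write $z_a=Z_a\ell_a+\rho_a$ with $0\le\rho_a<\ell_a$. The old system is good, so the image of $f$ in $R_{Q'}$ determines $g$ and $\rho$. We can then compute
$$x^\rho g^{-1}(f)-\sum_a\tilde w_a(\rho_a)=\sum_aZ_ah_a+\sum_ac_a(z_a)$$
and expand it in the basis $b_{\mathbf j}$.

For $\mathbf j\in J_a$, the counter contributes $\operatorname{bit}_{\nu(\mathbf j)}(Z_a+\delta_{\mathbf j})$. Here $\delta_{\mathbf j}=\lfloor(\rho_a-j_a)/\ell_a\rfloor$ is known, and it lies in $\{-1,0\}$ because $j_a<n\le\ell_a$. By (3), the coefficient numbered $0$ in $J_a$ reveals $Z_a\bmod2$. Having found these parities for all $a$, subtract $\sum_aZ_ah_a$. Lemma 1 now gives each $Z_a\bmod2^{s_a}$. This proves that the new system is good.

Precompute the old ranking map, the sets $J_a$ with their numberings, and the elements $h_a$. For $0\le\rho_a<\ell_a\le2^{m^d}$, also precompute $\tilde w_a(\rho_a)$ and $x_a^{\pm\rho_a}$. Apart from lookups, decoding then uses $\phi^{-1}$, a symmetry of the window, multiplication by $x^\rho$, and a change of basis. The change of basis consists of divisions and multiplications by $Q'$ along lines or their initial segments. Each operation takes $\tilde O(n^d)$ time, as does the arithmetic on $z$. To unrank, evaluate the displayed formulas and apply $\phi$. ∎

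### 6.4 Completing the construction

**Proof of Theorem 10.** Start with the system of Lemma 13. Apply Lemma 14 with $Q'=Q_0$ and $Q=Q_1=1+x^M$. Here $|J^*|=\mu^d$, so we can choose every $s_a$ to be at least
$$k_a+\lfloor\mu^d/d\rfloor\ge\lceil\log n\rceil.$$
We obtain a good system for $Q_1$ whose periods are multiples of $M2^{\lceil\log n\rceil}$. For $a\ge2$ the period is $M2^{u_a}$, with $0\le u_a\le M^d$.

The hypotheses on the $e_a$ imply $M<n$. The palindromic polynomial
$$Q_2=(1+x^M)(1+x)^{n-M}$$
has degree $n$ and divides $(1+x^M)^{2^{\lceil\log n\rceil}}=1+x^{M2^{\lceil\log n\rceil}}$. We may therefore apply Lemma 14 again, from $Q_1$ to $Q_2$. Take $s_a=e_a-u_a$ for $a\ge2$, and $s_1=n^d-M^d-\sum_{a\ge2}s_a$. For every $a$,
$$s_a\ge e_a-M^d>Mn^{d-1}\ge k_a,$$
as required. Both lifts preserve density, and the final sides are as stated. Since $2^{M^d}\ge n$, the preprocessing takes $2^{O(M^d)}$ time. ∎

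**Proof of Corollary 11.** In both parts we take $M=\Theta((\log n)^{1/d})$, so the preprocessing is polynomial. We put $e_2=\dots=e_d=e$ and $e_1=n^d-(d-1)e$.

For part 1, take the least multiple $M$ of $D$ with $M^d\ge\max(2dD^d,9c)\log n$. The number $V$ of cells does not depend on $e$. Choose $e$ with $M2^e\le V^{1/d}<M2^{e+1}$. Then every $e_a$ is $n^d/d+O(\log M)$, so Theorem 10 applies, and $M2^e\le\ell_1<2^dM2^e$.

For part 2, let $M_0$ be the least multiple of $D$ with $M_0^d\ge2dD^d\log n$. Choose $e$ with $M_0\le b/2^e<2M_0$, and let $M$ be the least multiple of $D$ with $M2^e\ge b$. Then
$$M_0\le M\le2M_0,\qquad b\le M2^e\le(1+D/M_0)\,b.$$
Also $2^e>b/(2M_0)$ and $2^{e_1}\ge2^{n^d}/b^{d-1}\ge a$. So $e$ and $e_1$ exceed $2Mn^{d-1}$ for large $n$, and Theorem 10 gives a torus with
$$\ell_1\ge\frac{(1-2^{-M^d/9})\,2^{n^d}}{|G|\,(1+D/M_0)^{d-1}\,b^{d-1}}\ge a.$$
Restrict it to the required box of window positions. ∎

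## 7 Conclusion

Orientable sequences of length $L_n$ can be decoded in polynomial time, and asymptotically optimal length is compatible with linear decoding time. In every higher dimension, the counting bound is asymptotically attained by arrays with nearly linear decoding time. If exponential preprocessing is allowed, taking $M$ proportional to $n$ in Theorem 10 reduces the proportion of unused windows to $2^{-\Omega(n^d)}$.

The sequence of Theorem 5 has the same windows as that of Gabrić and Sawada, but it comes from a different tree, and we do not decode their particular sequence. We have not optimized the polynomial bounds, and the constants in Section 6 are large. The following questions remain.

1. Can an $\mathcal{OS}(n)$ of length at least $L_n$ be decoded in nearly linear time?
2. Can orientable arrays leave an exponentially small proportion of windows unused and still be decoded with polynomial preprocessing?
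3. For $d\ge3$, does Corollary 11(2) hold for boxes with $d$ independently prescribed sides?
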